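\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\title{$G_\delta$ covers and products of compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arhangel'skii asked whether every $G_\delta$ cover of a compact space has a subfamily of size at most $\cc$ with $G_\delta$-dense union. This is known to hold for linearly ordered compacta, and we determine what happens in their countable products. We prove that: 1) in ZFC, such a product may require $2^{\cc}$ sets, and the countable box power of a linearly ordered compactum need not be normal; 2) a cardinal $\mu=\mu^{\cc}$ is a bound for all such products if and only if every concrete narrow system of countable width, indexed by sets of size at most $\mu$, has a cofinal branch. Consequently the optimal bound is $2^{\cc}$ under PFA, while under $V=L$ there is no bound at all.
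\end{abstract}

\maketitle

\section{Introduction}

The $G_\delta$ subsets of a space $X$ generate a finer topology, and the resulting space is denoted by $X_\delta$. Arhangel'skii asked whether the Lindel\"of number $L(X_\delta)$, or at least the weak Lindel\"of number $wL(X_\delta)$, is bounded by the continuum $\cc$ whenever $X$ is compact. For first countable $X$ this is his celebrated cardinality theorem.

There are positive answers for several classes of compacta. Williams and Fleischman \cite{WF} proved that $L(X_\delta)\leq\cc$ if $X$ is a \emph{compact line}, that is, a compact linearly ordered topological space. Pytkeev \cite{P} obtained the same bound for countably tight $X$. Juh\'asz \cite{J} showed that $wL(X_\delta)\leq\cc$ if $X$ is ccc, and Spadaro \cite{S} weakened the ccc to the existence of a winning strategy for player two in the weak Lindel\"of game of length $\omega_1$.

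In general the answer is negative. Spadaro and Szeptycki \cite{SS} found a compact $X$ with $wL(X_\delta)=\cc^+$, and Usuba \cite{U} proved that the supremum of $wL(X_\delta)$ over all compacta is the least $\omega_1$-strongly compact cardinal, if there is one. Their examples come from products of $\cc^+$ many Cantor sets and from \v{C}ech--Stone compactifications. They say nothing about the spaces closest to the positive classes.

The countable products of compact lines are a natural test case. They are sequentially compact, and the bound $\cc$ still holds for finite products of lines (see the remark at the end of the paper). They also matter for box products. Rudin \cite{R1} proved that under CH the box product of countably many compact ordinals is paracompact. Kunen \cite{K} proved that under CH a box product of countably many compacta is paracompact exactly when its Lindel\"of number is at most $\cc$, which covers scattered factors and factors of weight at most $\cc$. On the other hand, van Douwen \cite{vD} showed that the countable box power of the Cantor cube of weight $\omega_2$ is not normal. As far as we know, the case of arbitrary compact lines had not been settled, either for $G_\delta$ covers or for box products.

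We settle both. In Section 2 we construct, in ZFC, a compact line $K$ with $wL((K^\omega)_\delta)=2^{\cc}$, and a compact line whose countable box power is not normal. So Rudin's theorem does not extend from well-orders to linear orders in any model of set theory.

Our main result, in Section 3, identifies the true bound. For $\mu=\mu^{\cc}$, the inequality $wL(X_\delta)\leq\mu$ holds for all countable products of compact lines if and only if the countable-width case of Lambie-Hanson's concrete narrow system property \cite{LH2} holds at $\mu^+$. That property was introduced to study tree properties and the Singular Cardinals Hypothesis, and it makes no reference to topology or to linear orders. It follows that the optimal bound is $2^{\cc}$ under PFA, that there is no bound under $V=L$, and that the existence of any bound has large cardinal strength.

We now fix some notation. All spaces are Hausdorff. We write $wL(X)$ for the least infinite $\kappa$ such that each open cover of $X$ has a subfamily of size at most $\kappa$ with dense union, and $e(X)$ for the supremum of the sizes of closed discrete subsets of $X$.

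Let $X=\prod_n K_n$ be a countable product of compact lines. A \emph{cell} is a product $\prod_n G_n$ of convex $G_\delta$ sets. The cells form a base for $X_\delta$. We will often use the following fact: if a transfinite sequence in $X$ is monotone in each coordinate and its length has uncountable cofinality, then it converges in $X_\delta$. Indeed, it converges in $X$, and a countable intersection of tails is a tail.

For an ordinal $\gamma$, let $\Lambda_\gamma$ be the set of all functions from $\gamma$ to $\{0,1\}$, with the topology of the lexicographic order. This is a compact line. For distinct $x,y\in\Lambda_\gamma$, let $\Delta(x,y)$ be the first place where they differ. Every point of $\Lambda_{\gamma+1}$ is isolated from one side, since $x^\frown0$ and $x^\frown 1$ are adjacent. Given a point $z$ in a countable power of $\Lambda_{\gamma+1}$, we put $O(z)=\prod_n O_n$, where $O_n=(\leftarrow,z_n]$ if $z_n(\gamma)=0$ and $O_n=[z_n,\rightarrow)$ otherwise. Each $O_n$ is open, so $O(z)$ is a cell containing $z$.

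Like \cite{S} and \cite{SS}, we rely on elementary submodels, for which \cite{D} is a sufficient reference.

\section{Arhangel'skii's problem and box products of compact lines}

We start with two reductions. The first is the usual link between box products and the $G_\delta$ topology. The second plays the role that the Alexandroff duplicate plays in \cite{U}.

\begin{lemma}\label{reduce}
Let $X=\prod_{n<\omega}K_n$ be a product of compact lines.
\begin{enumerate}
\item $X_\delta$ is homeomorphic to a closed subspace of the box product of countably many copies of each $K_n$.
\item There is a compact line $K$ such that $wL((K^\omega)_\delta)\geq L(X_\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the box product $\square_{(n,k)\in\omega^2}K_n$, the set of all $y$ with $y_{n,k}=y_{n,0}$ for all $n,k$ is closed. Identify it with $X$. The traces of open boxes are the sets $\prod_n\bigcap_k U_{n,k}$ with $U_{n,k}$ open in $K_n$, and these form a base for $X_\delta$.

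(2) Let $H$ be the ordered sum $K_0+K_1+\dots+\{\infty\}$, and let $K=H\times\{0,1,2\}$ be ordered lexicographically. Both are compact lines, $X$ is closed in $H^\omega$, and the projection $\pi\colon K^\omega\to H^\omega$ is continuous. Given an open cover $\mathcal U$ of $X_\delta$, the sets $\pi^{-1}(U\cup(H^\omega\setminus X))$, for $U\in\mathcal U$, form an open cover of $(K^\omega)_\delta$. For $x\in X$, the point $((x_n,1))_{n<\omega}$ is isolated in $(K^\omega)_\delta$. A subfamily with dense union covers all these points, so it comes from a subcover of $\mathcal U$.
\end{proof}

Call three points $x,y,w$ of a product of lines a \emph{monotone triple} if $y_n$ lies strictly between $x_n$ and $w_n$ for every $n$.

\begin{lemma}\label{discrete}
Let $D\subset(\Lambda_{\gamma+1})^\omega$. Suppose that distinct points of $D$ differ in every coordinate and that $D$ contains no monotone triple. Then $D$ is closed and discrete in the $G_\delta$ topology.
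\end{lemma}

\begin{proof}
Suppose $z$ is an accumulation point of $D$ in the $G_\delta$ topology. Only countably many points of $D$ share a coordinate with $z$, and countable sets have no accumulation points in this topology. So $z$ is an accumulation point of the set $D'$ of those points of $D$ which differ from $z$ in every coordinate.

Pick $x\in D'\cap O(z)$. The product of the intervals between $x_n$ and $z_n$, with $x_n$ excluded and $z_n$ included, is a $G_\delta$ set containing $z$. Pick $y\in D'$ in this set. Repeating the step with $y$ in place of $x$ we get $w\in D'$, and $x,y,w$ is a monotone triple.
\end{proof}

Fix distinct functions $r_\alpha\colon\omega\to\{0,1\}$, for $\alpha<\cc$, all with $r_\alpha(0)=0$. For $\gamma\leq\cc$, $s\in\Lambda_\gamma$ and $n<\omega$, define $s^{[n]}\in\Lambda_\gamma$ by
$$s^{[n]}(\alpha)=s(\alpha)+r_\alpha(n)\pmod 2.$$
The map $s\mapsto s^{[n]}$ is a bijection of $\Lambda_\gamma$ which preserves $\Delta$. The next lemma is an infinite analogue of the examples showing that de Bruijn's multidimensional Erd\H{o}s--Szekeres theorem is sharp (see \cite{Kru}).

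\begin{lemma}\label{triple}
For $\gamma\leq\cc$, the set $\{(x^{[n]})_{n<\omega}:x\in\Lambda_\gamma\}$ contains no monotone triple.
\end{lemma}

\begin{proof}
Suppose $x,y,w$ give a monotone triple. Let $\alpha=\Delta(x,y)$ and $\beta=\Delta(y,w)$. We have $x^{[n]}<y^{[n]}$ exactly when $x^{[n]}(\alpha)=0$, and $y^{[n]}<w^{[n]}$ exactly when $y^{[n]}(\beta)=0$. Therefore
$$x(\alpha)+r_\alpha(n)=y(\beta)+r_\beta(n)\pmod 2$$
for every $n$. Taking $n=0$ gives $x(\alpha)=y(\beta)$, and then $r_\alpha=r_\beta$. So $\alpha=\beta$ and $x(\alpha)=y(\alpha)$, contrary to the definition of $\alpha$.
\end{proof}

\begin{theorem}\label{example}
Let $X=(\Lambda_{\cc+2})^\omega$. Then $X_\delta$ has a clopen discrete subspace of size $2^{\cc}$. Hence $wL(X_\delta)=L(X_\delta)=e(X_\delta)=2^{\cc}$.
\end{theorem}

\begin{proof}
Let $D=\{((x^{[n]})^\frown0^\frown1)_{n<\omega}:x\in\Lambda_{\cc}\}$. By Lemmas \ref{discrete} and \ref{triple}, $D$ is closed in $X_\delta$. All coordinates of points of $D$ are isolated in $\Lambda_{\cc+2}$, so each point of $D$ is isolated in $X_\delta$. In the open cover consisting of $X\setminus D$ and the singletons of $D$, a subfamily with dense union must contain all the singletons. Finally, $|D|=|X|=2^{\cc}$.
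\end{proof}

No closed discrete set can do better. In contrast, for arbitrary compacta $e(X_\delta)$ takes values arbitrarily close to the first measurable cardinal \cite{U}.

\begin{proposition}\label{extent}
If $X$ is a countable product of compact lines, then $e(X_\delta)\leq2^{\cc}$.
\end{proposition}

\begin{proof}
Let $\{x^\xi:\xi<(2^{\cc})^+\}$ be distinct points of $X$. Colour each pair $\xi<\eta$ by the element of $\{<,=,>\}^\omega$ which records how $x^\xi_n$ compares with $x^\eta_n$ for every $n$. There are $\cc$ colours, so the Erd\H{o}s--Rado theorem gives a homogeneous set of type $\omega_1$. The corresponding sequence is monotone in each coordinate, so it converges in $X_\delta$.
\end{proof}

We turn to box products. The line $\Lambda_{\omega_1}$ has weight $\cc$, so under CH its countable box power is paracompact by Kunen's theorem. Doubling its points changes the situation.

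\begin{theorem}\label{box}
The space $((\Lambda_{\omega_1+1})^\omega)_\delta$ is not normal. Hence the box product of countably many copies of $\Lambda_{\omega_1+1}$ is not normal.
\end{theorem}

\begin{proof}
We work in the $G_\delta$ topology. For $s\in\Lambda_\gamma$ with $\gamma\leq\omega_1$, let $p_s$ be the point whose $n$-th coordinate is $s^{[n]}$ followed by zeros. By Lemmas \ref{discrete} and \ref{triple}, the set $D=\{p_x:x\in\Lambda_{\omega_1}\}$ is closed and discrete. So
$$E=\{p_x:x\in\Lambda_{\omega_1}\text{ is eventually }0\}\quad\text{and}\quad F=D\setminus E$$
are disjoint closed sets.

Let $x\in\Lambda_{\omega_1}$. In coordinate $n$, the sequence $(p_{x\rest\xi})_{\xi<\omega_1}$ is nondecreasing, and its supremum is $(x^{[n]})^\frown0$, because every smaller point first differs from $(x^{[n]})^\frown0$ at a countable ordinal. Therefore $(p_{x\rest\xi})_{\xi<\omega_1}$ converges to $p_x$.

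Let $U\supset E$ be open. We define countable binary sequences $s_\xi$, for $\xi<\omega_1$, with $p_{s_\xi}\in U$. At stage $\xi$, let $t=\bigcup_{\eta<\xi}s_\eta{}^\frown1$ and let $x\in\Lambda_{\omega_1}$ be $t$ followed by zeros. Since $p_x\in U$, there is a countable initial segment $s_\xi\supset t$ of $x$ with $p_{s_\xi}\in U$.

Now $y=\bigcup_\xi s_\xi$ belongs to $\Lambda_{\omega_1}$ and takes the value $1$ uncountably often. So $p_y\in F\cap\overline U$, and $E$ and $F$ cannot be separated. The last assertion follows from Lemma \ref{reduce}(1).
\end{proof}

\section{$G_\delta$ covers and narrow systems}

Theorem \ref{example} and Proposition \ref{extent} suggest that $2^{\cc}$ should replace $\cc$ in Arhangel'skii's inequality for countable products of lines. Whether it does depends on the following principle.

\begin{definition}
Let $\mu$ be an uncountable cardinal and let $Z$ be a set. A \emph{system on $[Z]^{\leq\mu}$} is a family $(S_u:u\in\mathcal D)$ such that:
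\begin{enumerate}
\item $\mathcal D$ is cofinal in $([Z]^{\leq\mu},\subset)$;
\item each $S_u$ is a non-empty countable family of subsets of $u$;
\item if $u\subset v$ are in $\mathcal D$, then $t\cap u\in S_u$ for some $t\in S_v$.
\end{enumerate}
A \emph{cofinal branch} is a set $E\subset Z$ such that $E\cap u\in S_u$ for cofinally many $u\in\mathcal D$. We let $\NS(\mu)$ be the statement that, for every $Z$, every system on $[Z]^{\leq\mu}$ has a cofinal branch.
\end{definition}

This is the principle $\mathsf{cNSP}_{\mu^+}$ of \cite{LH2}, restricted to systems of countable width. Narrow systems indexed by ordinals go back to Magidor and Shelah \cite{MS}. Note that a union of $\mu$ many non-cofinal subsets of $[Z]^{\leq\mu}$ is not cofinal. In particular, if $S_u=\{t^u_n:n<\omega\}$ and $E$ is a cofinal branch, then there is a single $n$ such that $E\cap u=t^u_n$ for cofinally many $u$.

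Here is our main result.

\begin{theorem}\label{main}
Let $\mu$ be an infinite cardinal with $\mu^{\cc}=\mu$. The following are equivalent.
\begin{enumerate}
\item $L(X_\delta)\leq\mu$ for every countable product $X$ of compact lines.
\item $wL((K^\omega)_\delta)\leq\mu$ for every compact line $K$.
\item Every box product of countably many compact lines has Lindel\"of number at most $\mu$.
\item $\NS(\mu)$ holds.
\end{enumerate}
\end{theorem}

We first derive its consequences, for which we need to know when $\NS(\mu)$ holds. The next argument adapts the one that Lambie-Hanson gave for systems indexed by ordinals \cite[Theorem 10.3]{LH1}.

\begin{lemma}\label{pfa}
PFA implies $\NS(\mu)$ for every uncountable $\mu$.
\end{lemma}

\begin{proof}
Let $(S_u:u\in\mathcal D)$ be a system on $[Z]^{\leq\mu}$, with $S_u=\{t^u_n:n<\omega\}$, and let $\theta$ be a large regular cardinal. By results of Viale and Weiss \cite{VW} and Krueger \cite{Kr}, PFA provides a model $N\prec H(\theta)$ of size $\omega_1$, containing $\mu$, $Z$ and the system, with the following two properties.
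\begin{itemize}
\item[(a)] If $d\subset Z$ and $d\cap a\in N$ for every countable $a\in N$, then there is $E\subset Z$ in $N$ with $E\cap N=d\cap N$.
\item[(b)] For $Y\in N$, every countable subset of $Y\cap N$ is contained in a countable element of $N$.
\end{itemize}
By (b), every countable subset of $\mathcal D\cap N$ has an upper bound in $\mathcal D\cap N$. Choose $v\in\mathcal D$ containing $\bigcup(\mathcal D\cap N)$. For each $u\in\mathcal D\cap N$ there is $n$ with $t^v_n\cap u\in S_u$. Hence for some $d\in S_v$ the set
$$\mathcal C=\{u\in\mathcal D\cap N:d\cap u\in S_u\}$$
is cofinal in $\mathcal D\cap N$.

For $u\in\mathcal C$ we have $d\cap u\in N$, since $S_u\in N$ is countable. If $a\in N$ is countable, then $a\cap Z\subset u$ for some $u\in\mathcal C$, so $d\cap a\in N$. Take $E$ as in (a). For $u\in\mathcal C$, the sets $E\cap u$ and $d\cap u$ belong to $N$ and have the same elements in $N$, so they are equal. Thus $N$ satisfies that $E$ is a cofinal branch, and by elementarity it is one.
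\end{proof}

The link between subadditive colourings and narrow systems in the next lemma is also known (see \cite{LH1}, \cite{LH2}).

\begin{lemma}\label{square}
If $\lambda>\mu\geq\omega_1$, $\lambda$ is regular and $\square(\lambda)$ holds, then $\NS(\mu)$ fails.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.4]{LHL} and \cite[Theorem A]{LHR}, $\square(\lambda)$ gives a colouring $d\colon[\lambda]^2\to\omega$ which is unbounded on $[E]^2$ for every unbounded $E\subset\lambda$ and satisfies
$$d(\alpha,\gamma)\leq\max\{d(\alpha,\beta),d(\beta,\gamma)\},\qquad d(\alpha,\beta)\leq\max\{d(\alpha,\gamma),d(\beta,\gamma)\}$$
for all $\alpha<\beta<\gamma$. Put $d(\alpha,\alpha)=0$. For each $u\in[\lambda]^{\leq\mu}$ having a maximum, let $t^u_n=\{\xi\in u:d(\xi,\max u)\leq n\}$ and $S_u=\{t^u_n:n<\omega\}$. If $u\subset v$ and $n=d(\max u,\max v)$, the two inequalities give $t^v_n\cap u=t^u_n$. So this is a system.

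Suppose $E\cap u=t^u_n$ for cofinally many $u$. Then $E$ contains $\max u$ for each of them, so it is unbounded. Any two points of $E$ lie in one of these sets $t^u_n$, so $d\leq n$ on $[E]^2$ by the second inequality. This is a contradiction.
\end{proof}

\begin{corollary}\label{independent}
{\ }
\begin{enumerate}
\item (PFA) Every countable product $X$ of compact lines satisfies $L(X_\delta)\leq2^{\cc}$. This bound is optimal, even for $wL(X_\delta)$.
\item ($V=L$) For every cardinal $\kappa$ there is a compact line $K$ such that $wL((K^\omega)_\delta)>\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{main} and Lemma \ref{pfa} with $\mu=2^{\cc}$, and recall Theorem \ref{example}. For (2), let $\mu=2^{\kappa\cdot\cc}$. In $L$, Jensen's principle $\square_\mu$ holds \cite{Je}, and it implies $\square(\mu^+)$. So $\NS(\mu)$ fails by Lemma \ref{square}, and Theorem \ref{main} applies.
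\end{proof}

Continuous maps remain continuous for the $G_\delta$ topologies. By Rudin's theorem \cite{R2}, every monotonically normal compactum is a continuous image of a compact line. So the bound in (1) also holds for countable products of monotonically normal compacta.

\begin{corollary}
Suppose some cardinal bounds $wL((K^\omega)_\delta)$ for all compact lines $K$. Then $\square(\lambda)$ fails for all large enough regular $\lambda$, the Singular Cardinals Hypothesis holds above some cardinal, and the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\NS(\mu)$ holds for some $\mu$. The first assertion follows from Lemma \ref{square}. For the second, \cite[Theorem A]{LH2} derives the Singular Cardinals Hypothesis above $\mu^+$ from $\mathsf{cNSP}_{\mu^+}$, and its proof uses only systems of countable width. The third follows from the first, since Steel \cite{St} proved that determinacy holds in $L(\mathbb R)$ if $\square_\kappa$ fails at a singular strong limit $\kappa$.
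\end{proof}

We now prove Theorem \ref{main}. The box topology on a countable product is coarser than the $G_\delta$ topology. Together with Lemma \ref{reduce}, this shows that (1), (2) and (3) are equivalent. It remains to prove that (1) is equivalent to (4).

Fix $\mu=\mu^{\cc}$, and note that $\cc^+\leq\mu$. In each proof below, $\theta>\mu$ is a regular cardinal which is large enough for the objects involved. Call $M\prec H(\theta)$ \emph{good} if $|M|=\mu$, $\mu+1\subset M$, and every subset of $M$ of size at most $\cc$ belongs to $M$. Every subset of $H(\theta)$ of size at most $\mu$ is contained in a good model. Every element of a good model $M$ which has size at most $\mu$ is a subset of $M$. A family of good models is \emph{cofinal} if it is cofinal in $[H(\theta)]^{\leq\mu}$. We need the following standard form of pressing down.

\begin{lemma}\label{press}
Let $p\in H(\theta)$, and suppose $F(M)\in M$ for every good $M$ containing $p$. Then $F$ is constant on a cofinal family.
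\end{lemma}

\begin{proof}
Otherwise, for each $a\in H(\theta)$ choose $g(a)\in[H(\theta)]^{\leq\mu}$ such that $F(M)\neq a$ for all good $M\supset g(a)$ containing $p$. Build an increasing chain $(M_\xi:\xi<\cc^+)$ of good models containing $p$, with $g(a)\subset M_{\xi+1}$ for all $a\in M_\xi$. Its union $M$ is good and $g(F(M))\subset M$, a contradiction.
\end{proof}

\begin{theorem}\label{upper}
If $\NS(\mu)$ holds and $X=\prod_{n<\omega}K_n$ is a product of compact lines, then $L(X_\delta)\leq\mu$.
\end{theorem}

\begin{proof}
Suppose $\mathcal U$ is a cover of $X$ by cells with no subcover of size at most $\mu$. Fix for the moment a good model $M$ containing $\mathcal U$ and the sequence of lines. Choose $y\in X\setminus\bigcup(\mathcal U\cap M)$ and put
$$p_n=\sup\{a\in K_n\cap M:a\leq y_n\},\qquad q_n=\inf\{a\in K_n\cap M:a\geq y_n\}.$$
Let $I=\{n:p_n\notin M\text{ and }q_n\notin M\}$. For $n\notin I$ choose $b_n\in\{p_n,q_n\}\cap M$. Both $I$ and $b=(b_n)_{n\notin I}$ belong to $M$. Let $x=y\rest I$.

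\medskip
\noindent{\bf Claim 1.} The point $x\cup b$ is not covered by $\mathcal U\cap M$.

\begin{claimproof}
It suffices to show that, for $n\notin I$, every $G_\delta$ set $G\in M$ of $K_n$ which contains $b_n$ also contains $y_n$. By symmetry assume $y_n<b_n$, so that $b_n=q_n$. By elementarity there are points $a_k\in M$ below $b_n$, for $k<\omega$, with $\bigcap_k(a_k,b_n]\subset G$. No point of $M$ lies in $[y_n,b_n)$. So $a_k<y_n$ for all $k$, and $y_n\in G$.
\end{claimproof}

Every point of $X\cap M$ is covered by $\mathcal U\cap M$, so $I\neq\emptyset$. For $n\in I$ the interval $[p_n,q_n]$ contains $x_n$ and misses $M$. Moreover:
\begin{itemize}
\item[$(*)$] If $n\in I$, then any set of at most $\cc$ points of $K_n\cap M$ below $x_n$ has a strict upper bound in $K_n\cap M$ below $x_n$, and symmetrically above $x_n$.
\end{itemize}
Indeed, such a set belongs to $M$, so its supremum belongs to $M$ and is therefore smaller than $p_n$.

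Let $Y=\prod_{n\in I}K_n$ and
$$\mathcal V=\Big\{\prod_{n\in I}U_n:\prod_{n<\omega}U_n\in\mathcal U\text{ and }b_n\in U_n\text{ for all }n\notin I\Big\}.$$
Then $\mathcal V\in M$ is a cover of $Y$ by cells, and $x\notin\bigcup(\mathcal V\cap M)$ by Claim 1. A \emph{box} is a subset $B=\prod_{n\in I}B_n$ of $Y$ whose factors are non-empty closed intervals. Call a box \emph{wide} if no single member of $\mathcal V$ contains it. By elementarity, every box in $M$ which contains $x$ is wide.

\medskip
\noindent{\bf Claim 2.} The box $Q=\prod_{n\in I}[p_n,q_n]$ is wide.

\begin{claimproof}
Suppose $Q\subset\prod_n V_n\in\mathcal V$. Since $V_n$ is a $G_\delta$ set containing $p_n$, there are points $a_k<p_n$ with $\bigcap_k(a_k,p_n]\subset V_n$. Each $a_k$ lies below a point of $M$ which is smaller than $x_n$. So by $(*)$ there is $c_n\in V_n\cap M$ with $c_n<x_n$. Similarly there is $d_n\in V_n\cap M$ with $d_n>x_n$. The box $\prod_n[c_n,d_n]$ belongs to $M$ and contains $x$, so it is wide. But by convexity it is contained in $\prod_nV_n$.
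\end{claimproof}

\noindent{\bf Claim 3.} There is a box $B\in M$ containing $x$ such that, for every wide box $C\in M$ with $C\subset B$, we have $x_n\in C_n$ for some $n\in I$.

\begin{claimproof}
Suppose not. For $\xi<\cc^+$ we choose boxes $C^\xi\subset B^\xi$ in $M$ such that $x\in B^\xi$, the box $C^\xi$ is wide, and for all $n\in I$
$$x_n\notin C^\xi_n\quad\text{and}\quad B^\xi_n\cap C^\eta_n=\emptyset\ \text{ for }\eta<\xi.$$
At stage $\xi$ we obtain $B^\xi$ by applying $(*)$ to the endpoints of the intervals $C^\eta_n$, for $\eta<\xi$. The failure of the claim then provides $C^\xi$.

For each $\xi$, record the set of those $n$ for which $C^\xi_n$ lies to the left of $x_n$. This set is the same for all $\xi$ in some $J\subset\cc^+$ of size $\cc^+$. Then, for each $n$, the intervals $C^\xi_n$ with $\xi\in J$ are pairwise disjoint, and they either increase with $\xi$ or decrease with $\xi$. Hence the least and the greatest corners of the boxes $C^\xi$, for $\xi\in J$, converge in $Y_\delta$ to one and the same point. A member of $\mathcal V$ containing this point contains both corners of some $C^\xi$. Being a cell, it contains $C^\xi$, which is impossible as $C^\xi$ is wide.
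\end{claimproof}

Now let $M$ vary, and write $x^M$ and $Q^M$ for the objects defined above. By Lemma \ref{press}, the triple $(I,b,B)$ is the same for all $M$ in a cofinal family $\mathcal F$. So are $Y$, $\mathcal V$ and the meaning of ``wide''. For $M\in\mathcal F$ and $n\in I$, put
$$u_M=M\cup\{(M,Q^M)\},\qquad t^M_n=\{a\in K_n\cap M:a<x^M_n\}.$$
By foundation, $u_M$ determines $M$, and $u_M\cap K_n=M\cap K_n$.

We check that $S_{u_M}=\{t^M_n:n\in I\}$ defines a system on $[H(\theta)]^{\leq\mu}$. Suppose $u_M\subset u_N$ with $M\neq N$. Then $(M,Q^M)\in N$, so $M\subset N$ and $Q^M\in N$. The box $Q^M$ is wide by Claim 2, and it is contained in $B$ because $B\in M$ and $x^M\in B$. By Claim 3, applied to $N$, there is $n\in I$ with $x^N_n\in Q^M_n$. The interval $Q^M_n$ contains $x^M_n$ and misses $M$. Hence $t^N_n\cap u_M=t^M_n$, as required.

By $\NS(\mu)$ there are a set $E$ and an index $n\in I$ such that $E\cap u_M=t^M_n$ for cofinally many $u_M$. In particular $E\subset K_n$. Choose such an $M$ with $E,\{E\}\in u_M$. At least one of these two sets belongs to $M$, so $E\in M$.

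The set $E$ contains every point of $K_n\cap M$ below $x^M_n$. Every point of $K_n\cap M$ above $x^M_n$ is an upper bound of $E\cap M$, and so of $E$ by elementarity. Therefore $\sup E\in Q^M_n$. But $\sup E\in M$ and $Q^M_n$ misses $M$, a contradiction.
\end{proof}

For the converse we must turn arbitrary sets into points of a line. Taking characteristic functions does not work, because the lexicographic order only sees the first difference between two sets. Instead we use the first place where a set stops being the trace of an element of the model.

\begin{theorem}\label{lower}
Suppose that some system on $[\lambda]^{\leq\mu}$ has no cofinal branch, where $\lambda$ is a cardinal. Let $K=\Lambda_{\lambda+1}$. Then $L((K^\omega)_\delta)>\mu$.
\end{theorem}

\begin{proof}
Let $(S_u:u\in\mathcal D)$ be the system, with $S_u=\{t^u_n:n<\omega\}$. We regard each $t^u_n$ as a function from $u$ to $\{0,1\}$.

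Fix for the moment a good model $M$ containing $\lambda$ and the system. Choose $v_M\in\mathcal D$ with $M\cap\lambda\subset v_M$, and write $t^M_n$ for $t^{v_M}_n$. Every $u\in\mathcal D\cap M$ is contained in $v_M$. Let $I$ be the set of all $n$ such that $t^M_n\rest u\in S_u$ for cofinally many $u$ in $\mathcal D\cap M$. Countable subsets of $\mathcal D\cap M$ are bounded in $\mathcal D\cap M$. So there is $w\in\mathcal D\cap M$ such that
\begin{equation}\label{w}
\text{if }w\subset u\in\mathcal D\cap M\text{ and }t^M_n\rest u\in S_u,\text{ then }n\in I.
\end{equation}
Applying the definition of a system to $w\subset v_M$, we see that $I\neq\emptyset$.

Fix $n\in I$. Say that $\gamma\in M\cap(\lambda+1)$ is \emph{guessed} if some $f_\gamma\in\Lambda_\gamma\cap M$ agrees with $t^M_n$ on $M\cap\gamma$. By elementarity, $f_\gamma$ is then unique. The ordinal $\lambda$ is not guessed. Otherwise $f_\lambda\rest u\in S_u$ for cofinally many $u$ in $\mathcal D\cap M$, and by elementarity $f_\lambda$ would be a cofinal branch.

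Let $\gamma_n$ be the least element of $M\cap(\lambda+1)$ which is not guessed. It is a non-zero limit ordinal. By uniqueness, the functions $f_\beta$ with $\beta\in M\cap\gamma_n$ extend one another. Let $x^M_n\in K$ extend all of them. Then:
\begin{itemize}
\item[(a)] $x^M_n$ agrees with $t^M_n$ on $M\cap\gamma_n$.
\item[(b)] If $z\in K\cap M$, then $z\neq x^M_n$ and $\Delta(z,x^M_n)\in M\cap\gamma_n$.
\end{itemize}
Statement (a) is clear. For (b), since $\gamma_n$ is not guessed, $z$ disagrees with $t^M_n$ at some $\beta\in M\cap\gamma_n$. So $z\rest(\beta+1)$ and $f_{\beta+1}$ are distinct elements of $M$, and their first difference belongs to $M$.

By Lemma \ref{press}, the triple $(I,w,(\gamma_n)_{n\in I})$ is the same for all $M$ in a cofinal family $\mathcal F$. For $M\in\mathcal F$, let $x^M=(x^M_n)_{n\in I}\in K^I$.

\medskip
\noindent{\bf Claim.} Every $z\in K^I$ lies in a $G_\delta$ set $G_z$ such that $\{M\in\mathcal F:x^M\in G_z\}$ is not cofinal.

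\begin{claimproof}
Suppose this fails for $z$. We choose models $M_\xi\in\mathcal F$, for $\xi<\omega_1$, with $z\in M_\xi$ and $x^{M_\xi}\in O(z)$. We write $v_\xi$, $t^\xi_n$, $x^\xi_n$ for the objects attached to $M_\xi$, and we let $\alpha^\xi_n=\Delta(z_n,x^\xi_n)$. We also require, for all $\eta<\xi$, that
$$v_\eta\in M_\xi\quad\text{and}\quad x^\xi_n(\alpha^\eta_n)=z_n(\alpha^\eta_n)\ \text{ for all }n\in I.$$

To see that this is possible, fix $\eta<\xi$ and $n\in I$, and let $\alpha=\alpha^\eta_n$. It is enough to show that $\{y\in K:y(\alpha)=z_n(\alpha)\}$ is a neighbourhood of $z_n$, for then our countably many requirements on $x^{M_\xi}$ hold on a $G_\delta$ set containing $z$. By symmetry assume $z_n(\lambda)=0$. As $x^{M_\eta}\in O(z)$, we have $x^\eta_n<z_n$, so $z_n(\alpha)=1$. Let $m\in K$ be $(z_n\rest\alpha)^\frown0$ followed by ones. The interval $(m,z_n]$ is open, and all its points extend $z_n\rest(\alpha+1)$. So the construction can be carried out.

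Let $\eta<\xi$, $n\in I$ and $\alpha=\alpha^\eta_n$. By (b), $\alpha\in M_\eta\cap\gamma_n$, and $M_\eta\cap\lambda\subset v_\eta\subset M_\xi$. Applying (a) to both models, we get
$$t^\xi_n(\alpha)=x^\xi_n(\alpha)=z_n(\alpha)\neq x^\eta_n(\alpha)=t^\eta_n(\alpha).$$
Therefore
\begin{equation}\label{differ}
t^\xi_n\rest v_\eta\neq t^\eta_n\quad\text{whenever }\eta<\xi\text{ and }n\in I.
\end{equation}

Now choose $v\in\mathcal D$ containing every $v_\xi$. For each $\xi$ there is a pair $(k,n)\in\omega^2$ with $t^v_k\rest v_\xi=t^\xi_n$. Some pair $(k,n)$ serves two ordinals $\eta<\xi$. Since $v_\eta\subset v_\xi$, it follows that $t^\xi_n\rest v_\eta=t^\eta_n\in S_{v_\eta}$. We have $w\subset v_\eta\in\mathcal D\cap M_\xi$, so \eqref{w}, applied to $M_\xi$, gives $n\in I$. This contradicts \eqref{differ}.
\end{claimproof}

The sets $G_z$ cover $K^I$. A union of $\mu$ many non-cofinal families is not cofinal, so no $\mu$ of these sets cover $\{x^M:M\in\mathcal F\}$. Thus $L((K^I)_\delta)>\mu$. Since $K^I$ is a continuous image of $K^\omega$, we are done.
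\end{proof}

Theorems \ref{upper} and \ref{lower} complete the proof of Theorem \ref{main}.

The proof of Theorem \ref{upper} also explains the difference between finite and countable products. With finitely many factors, only finitely many sets are recorded in Claim 3. The argument then runs with $\mu=\cc$, with countably closed models and with $\omega_1$ in place of $\cc^+$. The resulting system has levels of bounded finite size, and such systems always have cofinal branches \cite[Section 3]{LH2}. This recovers the Williams--Fleischman bound $L(X_\delta)\leq\cc$, for all finite products of compact lines.

\begin{question}
Does the P-ideal dichotomy imply that $L(X_\delta)\leq2^{\cc}$ for every countable product $X$ of compact lines?
\end{question}

\begin{question}
Is $L(X_\delta)\leq\cc$ for every hereditarily normal compact space $X$?
\end{question}

\end{document}
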